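\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Absence of eigenvalues on the Heisenberg group]{Absence of eigenvalues on the Heisenberg group for periodic metrics invariant under the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger operator on the three-dimensional Heisenberg group is studied for an arbitrary smooth metric and an arbitrary bounded real potential, both invariant under a lattice and under the center. It is shown that this operator has no eigenvalues. The proof rests on a theorem about periodic magnetic operators in the plane, regarded as functions of the flux. In particular, for every bounded periodic potential and every energy, the field strengths for which this energy is an eigenvalue of the perturbed Landau Hamiltonian form a set of zero logarithmic capacity.
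\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be the three-dimensional Heisenberg group, $Z$ its center, and $\Gamma\subset X$ a lattice. The manifold $\Gamma\backslash X$ is a principal circle bundle over the torus with nonzero Euler number, and every such bundle arises in this way. Let a smooth Riemannian metric $g$ on $X$ and a function $V\in L^\infty(X;\R)$ be invariant under the left action of $\Gamma Z$. In other words, they are lifted from a circle-invariant metric and potential on the bundle. Consider the selfadjoint operator
\begin{equation}\label{H}
H=-\Delta_g+V
\end{equation}
in $L^2(X)$. By $H^{\rm hor}$ we denote the Friedrichs operator of the form $\int(|\nabla^{\rm hor}u|^2+V|u|^2)\,d{\rm vol}_g$, where $\nabla^{\rm hor}u$ is the part of the gradient orthogonal to the orbits of $Z$.

Our main result is as follows.

\begin{theorem}\label{T01}
The operator \eqref{H} has no eigenvalues. If the planes orthogonal to the orbits of $Z$ form a contact distribution, then $H^{\rm hor}$ has no eigenvalues either.
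\end{theorem}

The same proof gives a result on the Landau Hamiltonian
\begin{equation}\label{Lan}
\Bigl(-i\frac{\partial}{\partial x_1}+\frac B2x_2\Bigr)^2+\Bigl(-i\frac{\partial}{\partial x_2}-\frac B2x_1\Bigr)^2+V,\qquad x\in\R^2 .
\end{equation}

\begin{theorem}\label{T02}
Let $V\in L^\infty(\R^2;\R)$ be periodic with respect to a lattice, and let $\lambda\in\R$. Then the set of $B\in\R$ for which $\lambda$ is an eigenvalue of \eqref{Lan} has zero logarithmic capacity. In particular, its Hausdorff dimension is zero.
\end{theorem}

For the operator $-\Delta+V$ with a periodic potential in Euclidean space, the absence of eigenvalues goes back to Thomas \cite{Th}, who introduced the method of complex quasimomentum; see the survey \cite{Ku}. Variable metrics in the plane, together with periodic vector potentials (hence with zero flux), were treated by Morame \cite{Mo} and by Shargorodsky and Sobolev \cite{SS}, among others. For variable metrics on $\R^n$, $n\ge3$, eigenvalues were excluded by Friedlander \cite{Fr} under a reflection symmetry, and by Fu and Huang \cite{FH} in the generic case.

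Sunada asked whether the Laplacian on a noncompact universal covering of a closed manifold can have eigenvalues. Kobayashi \cite{Ko} found a six-dimensional example, so the answer depends on the manifold. Circle bundles are a natural test case, because Landau levels produce eigenvalues on their abelian coverings; examples of this kind are due to Kobayashi, Ono, and Sunada \cite{KOS}. Thus, Theorem \ref{T01} becomes false if $X$ is replaced by $X/(\Gamma\cap Z)$. On $X$ itself the theorem is classical for left-invariant metrics and constant potentials, where the spectral decomposition is explicit. A Floquet--Bloch theory for nilpotent coverings was developed by Katsuda \cite{Ka} and applied to asymptotic problems. We know of no earlier result that excludes eigenvalues on $X$ for all metrics, or all potentials, of the class considered here.

For the operator \eqref{Lan} with rational flux, Klopp \cite{Kl} proved absolute continuity of the spectrum for generic continuous potentials, and Danilov \cite{D24} did so for generic potentials in Sobolev classes. On the other hand, there are nonconstant smooth periodic potentials for which \eqref{Lan} has an eigenvalue \cite{D26}. In Theorem \ref{T02} the potential is arbitrary and the flux is not assumed to be rational.

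The Fourier transformation along $Z$ turns \eqref{H} into a family of magnetic operators in which all real fluxes occur. A single operator of this family may have eigenvalues, so these cannot be ruled out flux by flux. Nor does analytic perturbation theory apply to the flux, since the vector potential is unbounded. We use instead a competition of two exponents. An eigenvalue of infinite multiplicity makes the determinant in a disk of radius $R$ as small as $e^{-cR^4}$, whereas a complex shift of the flux by $h$ enlarges it at most by the factor $e^{Ch^2R^4}$. This carries the eigenvalue from a set of fluxes of positive capacity to an interval. A complex quasimomentum, used at rational fluxes, then shows that its multiplicity per cell cannot decrease as the flux grows, which is impossible for a fixed energy. Subharmonicity and dimension counting were applied to the density of states, in other ways, by Craig and Simon \cite{CS} and by Bourgain and Klein \cite{BK}.

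Three questions are not settled here. We do not treat coefficients that vary along $Z$, and we do not exclude singular continuous spectrum of $H$. Also, the exceptional set in Theorem \ref{T02} depends on $\lambda$, and we make no claim about the union of these sets.

\section{Notation and the main statements}

Let $\Lambda\subset\R^2$ be a lattice with basis $e_1,e_2$, $e_1\wedge e_2=1$, and with unit cell $K$. Periodicity always refers to $\Lambda$. We fix a vector potential
$$
A(x)=\pi(-x_2,x_1)+A^{\rm per}(x),
$$
where $A^{\rm per}$ is real, smooth, and periodic. The function $\mathcal B=\partial_1A_2-\partial_2A_1$ has mean value $2\pi$. Let $W_b$ be a polynomial in $b$ whose coefficients are bounded real periodic functions. For $b\in\R$ put
$$
\Pi=\Pi_b=-i\nabla-bA,\qquad L_b=\Pi_b^2+W_b .
$$
The operator $L_b$ is essentially selfadjoint on $C_0^\infty(\R^2)$ and commutes with the magnetic translations
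$$
(\mathcal T_\gamma u)(x)=e^{i\pi b\,\gamma\wedge x}u(x-\gamma),\qquad\gamma\in\Lambda .
$$
We define the density of states measure $\nu_b$ and its atom at zero by
$$
\nu_b(\Omega)=\tr\,\bigl(1_K\,1_\Omega(L_b)\,1_K\bigr),\qquad\delta(b)=\nu_b(\{0\}).
$$
Then $\delta(b)=0$ if and only if $\ker L_b=\{0\}$. The function $\delta$ is upper semicontinuous (see \S\,2).

Scalar products are linear in the second argument. The letters $C$, $c$ stand for positive constants that depend only on $\Lambda$, $A$, $W$, and an upper bound for $|b|$, unless otherwise stated. The facts of potential theory that we use can be found in \cite{Ra}.

\begin{theorem}\label{T11}
There is a continuous nondecreasing function $\delta_*\ge0$ on $(0,\infty)$ such that $\delta(b)\ge\delta_*(b)$ for all $b>0$, with equality outside a set of zero capacity. Between any two consecutive integers, either $\delta_*(b)$ or $\delta_*(b)-b$ is an integer constant.
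\end{theorem}

The function $\delta_*$ need not vanish: if $A^{\rm per}=0$ and $W_b=-2\pi b$, then $\delta_*(b)=b$.

\begin{proof}[Proof of Theorems \ref{T01} and \ref{T02}]
Suppose that $L_b\ge1$ for all large $|b|$. Then $\delta_*$ vanishes for large $b$, and hence identically. Complex conjugation transforms $L_{-b}$ into $\Pi_b^2+W_{-b}$, so Theorem \ref{T11} applies to negative $b$ as well. Therefore $\ker L_b=\{0\}$ for all real $b$ outside a set of zero capacity.

For the operator \eqref{Lan}, we rescale so that the cell has unit area and take $A^{\rm per}=0$, $B=2\pi b$, $W_b=V-\lambda$. Since $\Pi_b^2\ge2\pi|b|$, Theorem \ref{T02} follows.

In Theorem \ref{T01}, the metric has the form $g_0+f^2\vartheta^2$, where $g_0$ and $f>0$ are lifted from the base torus and $\vartheta$ is a connection form. By uniformization, $g_0=\rho\,|dx|^2$ with a smooth positive function $\rho$, periodic with respect to a lattice of covolume one. The curvature $d\vartheta$ has nonzero mean, and we normalize the generator of $Z$ so that this mean is $2\pi$. In a suitable trivialization $X=\R^2\times\R$ we then have $\vartheta=dx_3+A\cdot dx$ with $A$ as above. The form of $H-\lambda$ is
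$$
\int\Bigl(\rho^{-1}|\nabla u-A\,\partial_3u|^2+f^{-2}|\partial_3u|^2+(V-\lambda)|u|^2\Bigr)f\rho\,dx\,dx_3 .
$$
Let $Hu=\lambda u$, and let $\widehat u(x,b)$ be the Fourier transform of $u$ in $x_3$. For a.e.\ $b$, the function $f^{1/2}\widehat u(\cdot,b)$ belongs to $\ker L_b$, where
$$
W_b=b^2\rho f^{-2}+f^{-1/2}\Delta f^{1/2}+(V-\lambda)\rho .
$$
For large $|b|$ we have $L_b\ge1$. Hence $\widehat u(\cdot,b)=0$ for a.e.\ $b$, and $u=0$.

For $H^{\rm hor}$ the term with $b^2$ is absent. The contact condition means that $\min\mathcal B>0$, and $\Pi_b^2\ge|b|\min\mathcal B$. So the same argument applies.
\end{proof}

Theorem \ref{T11} is a consequence of the next two statements.

\begin{theorem}\label{T12}
Let $b_1\in\R$ and $0<h\le1$. Suppose that $\delta\ge s$ on a compact set $F\subset(b_1-h,b_1+h)$, and that the harmonic measure $\omega$ of $F$ at $b_1$, relative to the complex disk $|b-b_1|<h$, is positive. Then
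$$
\delta(b_1)\ge s-C\,(h^2/\omega)^{1/3}.
$$
\end{theorem}

\begin{theorem}\label{T13}
If $b>0$ is rational, then $\delta(b)\in\Z$ or $\delta(b)-b\in\Z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T11}]
The sets $F_s=\{\delta\ge s\}$ are closed. We call a point $b_0$ \emph{$s$-essential} if $F_s$ has positive capacity in every neighborhood of $b_0$. We claim that for such a point
\begin{equation}\label{hold}
\delta(b)\ge s-C|b-b_0|^{2/3},\qquad|b-b_0|\le1/10 .
\end{equation}

Take a small $h>0$ and put $F=F_s\cap[b_0-h/4,b_0+h/4]$. By Kellogg's theorem, $F$ has a regular point. Hence the harmonic measure of $F$ relative to the disk $|b-b_0|<h/2$ is at least $1/2$ on some closed interval $J_0\subset[b_0-h/3,b_0+h/3]$ of positive length. For $b_1\in J_0$ this disk is contained in the disk $|b-b_1|<h$. By Theorem \ref{T12}, $\delta\ge s-Ch^{2/3}$ on $J_0$.

Let $J_n$ be the interval concentric with $J_0$ of length $3^n|J_0|$. If $b_1\in J_{n+1}$, then the harmonic measure of $J_n$ at $b_1$, relative to the disk of radius $|J_{n+1}|$ centered at $b_1$, is bounded below by an absolute constant. Therefore
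$$
\inf_{J_{n+1}}\delta\ge\inf_{J_n}\delta-C|J_{n+1}|^{2/3}
$$
as long as $|J_{n+1}|\le1$. The first interval $J_n$ that contains $b$ has length at most $6(|b-b_0|+h)$. Summing the geometric progression and letting $h\to0$, we get \eqref{hold}.

Let $\delta_*(b_0)$ be the supremum of those $s$ for which $b_0$ is $s$-essential. By \eqref{hold} with $b=b_0$, we have $\delta\ge\delta_*$. Since \eqref{hold} holds on a whole interval, it also gives
$$
\delta_*(b)\ge\delta_*(b_0)-C|b-b_0|^{2/3},\qquad|b-b_0|<1/10 .
$$
So $\delta_*$ is continuous. For each rational $s$, the points of $F_s$ that are not $s$-essential form a countable union of sets of zero capacity. Hence $\delta=\delta_*$ outside a set of zero capacity, and in particular on a dense set.

Let $b>0$ belong to this dense set, and let rational numbers $b_n$ tend to $b$. From $\delta(b_n)\ge\delta_*(b_n)$ and upper semicontinuity we obtain $\delta(b_n)\to\delta_*(b)$. By Theorem \ref{T13}, the point $(b,\delta_*(b))$ lies in the closed set
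$$
\{(b,y):\ y\in\Z\ \text{ or }\ y-b\in\Z\}.
$$
By continuity this is true for every $b>0$. The lines forming this set intersect only over integer values of $b$. Thus, between consecutive integers the graph of $\delta_*$ follows one of them. All the slopes are $0$ or $1$, so $\delta_*$ is nondecreasing.
\end{proof}

The rest of the paper is arranged as follows. Standard properties of the operators $L_b$ are recalled in \S\,2. In \S\,3 we construct many approximate eigenfunctions in a large disk, and in \S\,4 we use them to prove Theorem \ref{T12}. Theorem \ref{T13} is proved in \S\,5 with the help of Theorem \ref{T51}, whose proof occupies \S\,6.

\section{Properties of the operators $L_b$}

Let $G_R=\{|x|<R\}$, $R\ge1$, and let $|G_R|$ be the area of this disk. We write $L_b^R$ for the operator $L_b$ in $G_R$ with the Dirichlet condition, and $N_b^R(t)$ for the number of its eigenvalues not exceeding $t$.

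\begin{lemma}\label{L21}
{\rm(a)} The function $\delta$ is upper semicontinuous and locally bounded.

{\rm(b)} $N_b^R(t)\le CR^2(1+t)$ for $t\ge0$.

{\rm(c)} For any $b$ and $\varepsilon>0$ there is $\tau\in(0,1)$ such that, for all large $R$, the operator $L_b^R$ has at most $(\delta(b)+\varepsilon)|G_R|$ eigenvalues in $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
We use the Feynman--Kac--It\^o formula \cite{BHL}. It expresses $e^{-tL_b}(x,x)$ as $(4\pi t)^{-1}$ times the mean of
$$
\exp\Bigl(-ib\oint A\cdot dx-\int_0^tW_b\,dt'\Bigr)
$$
over Brownian loops at $x$. For $L_b^R$, only the loops that stay in $G_R$ contribute. Consequently, $\tr e^{-tL_b^R}\le Ct^{-1}e^{Ct}R^2$, which gives (b).

By dominated convergence, the Laplace transform of $\nu_b$ is continuous in $b$, and it is the limit of $|G_R|^{-1}\tr e^{-tL_b^R}$ as $R\to\infty$. Hence $\nu_b$ is vaguely continuous in $b$ and is the vague limit of the normalized counting measures. This implies (a) and (c).
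\end{proof}

\begin{lemma}\label{L22}
For fixed $b$ and $R\to\infty$, there is a subspace of $\ker L_b$ of dimension at least $\delta(b)|G_R|-o(R^2)$ on which $\|1_{G_R}u\|^2\ge\frac12\|u\|^2$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker L_b$. The modulus of its integral kernel is invariant under simultaneous lattice shifts of both arguments, and $\int_K\int_{\R^2}|P(x,y)|^2\,dy\,dx=\delta(b)$. For $Q=P1_{G_R}P$ it follows that
$$
\tr Q=\delta(b)|G_R|+O(R),\qquad\tr\,(Q-Q^2)=\int_{G_R}\int_{\R^2\setminus G_R}|P(x,y)|^2\,dy\,dx=o(R^2).
$$
Since $1_{[1/2,1]}(t)\ge t-2t(1-t)$ on $[0,1]$, we may take the spectral subspace of $Q$ for $[1/2,1]$.
\end{proof}

\section{Auxiliary statements}

The first lemma is a Carleman estimate that holds up to finitely many linear conditions. Their number does not depend on the size of the gradient of the weight.

\begin{lemma}\label{L31}
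Let $\phi\in C^2(\R^2;\R)$ have all second derivatives bounded by $1$ in modulus, and let a compact set $G$ meet at most $n$ lattice translates of $K$. Then the space of functions $u\in H^2(\R^2)$ supported in $G$ has a subspace of codimension at most $Cn$ on which
$$
\|e^\phi u\|\le\|e^\phi L_bu\| .
$$
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_0^\infty(\R^2)$ whose translates $\chi_\gamma=\chi(\cdot-\gamma)$, $\gamma\in\Lambda$, satisfy $\sum\chi_\gamma^2=1$. Fix $T\ge1$ and $\eta\in\R^2$.

Let $v\in H^2(\R^2)$ be supported in $\operatorname{supp}\chi_\gamma$. We expand $e^{\eta\cdot x}v$ in a Fourier series on a square of fixed size that contains this set in its interior. On the harmonic $e^{i\xi\cdot x}$, the operator $e^{\eta\cdot x}(-i\nabla)e^{-\eta\cdot x}$ acts as multiplication by $\zeta=\xi+i\eta$. Put $\zeta_\pm=\zeta_1\pm i\zeta_2$. Then
$$
\zeta\cdot\zeta=\zeta_+\zeta_-,\qquad|\zeta|\le\max|\zeta_\pm| .
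$$
The numbers $|\zeta_\pm|$ are the distances from $\xi$ to two points determined by $\eta$. So $\min|\zeta_\pm|<2T$ for at most $CT^2$ harmonics. For all the others, $|\zeta\cdot\zeta|\ge T(1+|\zeta|)$. Thus, under at most $CT^2$ linear conditions on $v$,
\begin{equation}\label{loc}
T^2\bigl(\|e^{\eta\cdot x}v\|^2+\|e^{\eta\cdot x}\nabla v\|^2\bigr)\le\|e^{\eta\cdot x}\Delta v\|^2 .
\end{equation}

We impose these conditions on the functions $v_\gamma=e^{-ibA(\gamma)\cdot x}\chi_\gamma u$, with $\eta=\nabla\phi(\gamma)$. At most $Cn$ indices $\gamma$ are involved. On $\operatorname{supp}\chi_\gamma$, the functions $\phi(x)-\phi(\gamma)-\eta\cdot(x-\gamma)$, $A(x)-A(\gamma)$, and $\operatorname{div}A$ are bounded uniformly in $\gamma$. Therefore
$$
|u|^2+|\Pi u|^2\le C\sum_\gamma\bigl(|v_\gamma|^2+|\nabla v_\gamma|^2\bigr),\qquad
\sum_\gamma|\Delta v_\gamma|^2\le C\bigl(|L_bu|^2+|\Pi u|^2+|u|^2\bigr).
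$$
Summation of \eqref{loc} gives
$$
\|e^\phi u\|^2+\|e^\phi\Pi u\|^2\le CT^{-2}\bigl(\|e^\phi L_bu\|^2+\|e^\phi u\|^2+\|e^\phi\Pi u\|^2\bigr).
$$
It remains to fix $T$ with $CT^{-2}\le1/2$.
\end{proof}

\begin{lemma}\label{L32}
Let $0<\varepsilon\le1/8$. For $R\ge R_0(b,\varepsilon)$ there is a space of $H^2$-functions with compact support in $G_R$, of dimension at least $(\delta(b)-C_1\varepsilon)|G_R|$, on which
$$
\|L_bv\|\le e^{-c_1\varepsilon^2R^2}\|v\| .
$$
The constants $C_1,c_1>0$ can be chosen uniformly for bounded $b$.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\ker L_b$ be the subspace given by Lemma \ref{L22} for the radius $(1-4\varepsilon)R$. For large $R$ its dimension is at least $(\delta(b)-C\varepsilon)|G_R|$.

Put $R'=(1-2\varepsilon)R$ and
$$
\phi(x)=c_0\varepsilon^2R^2\,\theta\Bigl(\frac{|x|-R'}{\varepsilon R}\Bigr).
$$
Here $\theta\in C_0^\infty(-1,1)$ is a fixed real function equal to $1$ on $[-1/2,1/2]$, and the absolute constant $c_0>0$ is so small that the second derivatives of $\phi$ are bounded by $1$. Let $\chi$ be a cutoff function with uniformly bounded derivatives that equals $1$ for $||x|-R'|\le\varepsilon R$ and vanishes for $||x|-R'|\ge\varepsilon R+1$. For large $R$, its support meets at most $C\varepsilon R^2$ cells.

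By Lemma \ref{L31}, on a subspace $\mathcal X'\subset\mathcal X$ of codimension at most $C\varepsilon R^2$ we have
$$
\|e^\phi\chi u\|\le\|e^\phi[\Pi^2,\chi]u\|\le C\|u\| .
$$
In the last step we used that $\phi=0$ on the support of $\nabla\chi$ and that $\|\Pi u\|\le C\|u\|$ on $\ker L_b$. Hence the norm of $u\in\mathcal X'$ on the annulus $||x|-R'|\le2$ is at most $Ce^{-c_0\varepsilon^2R^2}\|u\|$. By the Caccioppoli inequality, the same bound holds for $\Pi u$ on the annulus $||x|-R'|\le1$.

Now put $v=\chi'u$, where the cutoff function $\chi'$ equals $1$ for $|x|\le R'$ and vanishes for $|x|\ge R'+1$. Then $\|v\|^2\ge\|u\|^2/2$, so the map $u\mapsto v$ is injective. Also
$$
\|L_bv\|=\|[\Pi^2,\chi']u\|\le Ce^{-c_0\varepsilon^2R^2}\|v\| .
$$
This proves the lemma with $c_1=c_0/2$.
\end{proof}

\section{Proof of Theorem \ref{T12}}

We may assume that $s>\delta(b_1)$; in particular, $b_1\notin F$. Put $\varepsilon=(s-\delta(b_1))/C_2$. Here $C_2\ge C_1+2$ is taken so large that $\varepsilon\le1/8$, which is possible because $\delta$ is locally bounded. We must show that $\varepsilon^3\omega\le Ch^2$.

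In what follows $R\to\infty$, while $b_1$, $h$, and $\varepsilon$ are fixed. Let $\lambda_j$ be the eigenvalues of $L_{b_1}^R$. Let $Q$ be its spectral projection for the interval $[-\tau,\tau]$ of Lemma \ref{L21}(c), so that
$$
\operatorname{rank}Q\le(\delta(b_1)+\varepsilon)|G_R| .
$$
Put
$$
\mu=h^2R^2,\qquad T=(L_{b_1}^R+\mu)^{-1/2}.
$$
We take $R$ so large that $\mu\ge3+2\|W_{b_1}\|_\infty$. Then $\|T\|^2\le2/\mu$, and $\|\Pi_jT\|\le1$ for the components $\Pi_j$ of $\Pi_{b_1}$. By Lemma \ref{L21}(b), the norm of $T$ in the Schatten class $\mathfrak S_3$ satisfies
$$
\|T\|_3^3=\sum_j(\lambda_j+\mu)^{-3/2}\le CR^2\mu^{-1/2}.
$$

For $z\in\C$ define
$$
S(z)=-z\sum_{j=1}^2\bigl(TA_j\,\Pi_jT+(\Pi_jT)^*A_jT\bigr)+T\bigl(z^2|A|^2+W_{b_1+z}-W_{b_1}-\mu\bigr)T .
$$
For real $z$ we have $I+S(z)=TL_{b_1+z}^RT$ in the sense of forms. If $|z|\le h$, then $|zA|\le C\mu^{1/2}$ on $G_R$. Hence $\|S(z)\|_3\le C\mu^{1/2}\|T\|_3$, and
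\begin{equation}\label{S3}
\|S(z)+Q\|_3^3\le C\mu R^2=Ch^2R^4,\qquad|z|\le h .
\end{equation}

Consider the entire function
$$
\Phi(z)={\det}_3\bigl(I+S(z)+Q\bigr)=\prod_j(1+\zeta_j)\,e^{-\zeta_j+\zeta_j^2/2},
$$
where the $\zeta_j$ are the eigenvalues of $S(z)+Q$ (see \cite[Chapter 9]{Si}). Each factor is at most $e^{C|\zeta_j|^3}$ in modulus, and $\sum|\zeta_j|^3\le\|S(z)+Q\|_3^3$. By \eqref{S3},
\begin{equation}\label{up}
\log|\Phi(z)|\le C_3h^2R^4,\qquad|z|\le h .
\end{equation}

Next we estimate $\Phi(0)$ from below. At $z=0$,
$$
1+\zeta_j=\frac{\lambda_j}{\lambda_j+\mu}+1_{[-\tau,\tau]}(\lambda_j),\qquad|\zeta_j|\le2 .
$$
If $\lambda_j>\mu$, then $|\zeta_j|<1/2$, and the corresponding factor is at least $e^{-C|\zeta_j|^3}$. If $\lambda_j\le\mu$, then its modulus is at least $c\max(\tau,\lambda_j)/\mu$. There are at most $C\mu R^2$ indices of the second kind, and
$$
\sum_{\lambda_j\le\mu}\log\frac{\mu}{\max(\tau,\lambda_j)}=\int_\tau^\mu N_{b_1}^R(t)\,\frac{dt}t\le CR^2\Bigl(\mu+\log\frac\mu\tau\Bigr).
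$$
Therefore, for large $R$,
\begin{equation}\label{low}
\log|\Phi(0)|\ge-Ch^2R^4 .
\end{equation}

Finally, let $b=b_1+z\in F$. For the functions $v$ of Lemma \ref{L32} and $y=T^{-1}v$ we have
$$
\|(I+S(z))y\|=\|TL_bv\|\le e^{-c_1\varepsilon^2R^2}\|y\| .
$$
Those $y$ for which $Qy=0$ form a space of dimension at least
$$
(s-C_1\varepsilon)|G_R|-(\delta(b_1)+\varepsilon)|G_R|\ge\varepsilon R^2 .
$$
The operator $I+S(z)+Q$ is selfadjoint, so it has at least $\varepsilon R^2$ eigenvalues of modulus at most $e^{-c_1\varepsilon^2R^2}$. Estimating the other factors of $\Phi(z)$ as in \eqref{up}, we obtain
\begin{equation}\label{small}
\limsup_{R\to\infty}R^{-4}\log|\Phi(z)|\le C_3h^2-c_1\varepsilon^3,\qquad b_1+z\in F .
\end{equation}

The functions $w_R(b)=R^{-4}\log|\Phi(b-b_1)|-C_3h^2$ are subharmonic, and they are nonpositive for $|b-b_1|\le h$. Hence $w_R(b_1)$ does not exceed the integral of $w_R$ over $F$ with respect to harmonic measure. By \eqref{low}, \eqref{small}, and Fatou's lemma,
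$$
-Ch^2\le\limsup_{R\to\infty}w_R(b_1)\le-c_1\varepsilon^3\omega .
$$
Theorem \ref{T12} is proved. \hfill$\square$

\section{Proof of Theorem \ref{T13}}

Let $b=p/q$, $p,q\in{\bf N}$. In this section and the next, constants may depend on $b$. Since $\mathcal T_{e_1}\mathcal T_{e_2}=e^{2\pi ib}\mathcal T_{e_2}\mathcal T_{e_1}$, the translations $\mathcal T_{e_1}^q$ and $\mathcal T_{e_2}$ commute. Let $\mathcal H$ be the space of locally square integrable functions fixed by both of them, with the $L^2$-norm over their common cell, which has area $q$. By magnetic Floquet--Bloch theory, $L_b$ is a direct integral, over real $k$, of the operators $L(k)=(\Pi+k)^2+W_b$ in $\mathcal H$. The number $q\delta(b)$ is the mean value of $\dim\ker L(k)$.

For $k=\xi+i\eta\in\C^2$ put
$$
\kappa=k_1+ik_2,\qquad\kappa'=k_1-ik_2,\qquad a=\Pi_1+i\Pi_2,\qquad U=W_b+b\mathcal B .
$$
Note that $|\overline\kappa-\kappa'|=2|\eta|$. Since $[\Pi_1,\Pi_2]=ib\mathcal B$, we have $L(k)=(a^*+\kappa')(a+\kappa)+U$. We pass to the Dirac operator
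$$
\D(k)=\begin{pmatrix}U&a^*+\kappa'\\a+\kappa&-1\end{pmatrix}
$$
in $\mathcal H\oplus\mathcal H$, defined on the pairs of class $H^1_{\rm loc}$. It is a bounded perturbation of a selfadjoint operator with compact resolvent, so it has index zero. Also $\D(k)^*=\D(\overline k)$. Its kernel consists of the pairs $(u,(a+\kappa)u)$ with $L(k)u=0$.

Let $r=\min_k\dim\ker\D(k)$. We call $k$ \emph{regular} if this minimum is attained at $k$. The remaining points form a proper analytic subset of $\C^2$, which meets each plane $\im k=\eta$ in a set of measure zero. Hence $\delta(b)=r/q$, and we may assume that $r\ge1$.

On the regular set, the $r$th exterior power of $\ker\D(k)$ is a holomorphic line in $\bigwedge^r(\mathcal H\oplus\mathcal H)$. This line extends holomorphically to the complement of a discrete set $\Sigma\subset\C^2$. Indeed, near any point the Schur complement gives $\ker\D(k)=\iota(k)\ker m(k)$, with a holomorphic finite matrix $m$ and a holomorphic injection $\iota$. The Pl\"ucker coordinates of $\ker m(k)$ can be expressed through minors of $m$. After their common factors are cancelled, their common zeros have codimension two.

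Let $w$ be a nonvanishing local holomorphic section of this line, and let $\perp$ denote the component orthogonal to $w$. On $\C^2\setminus\Sigma$ we define the smooth functions
$$
\alpha=\|(\partial_\kappa w)^\perp\|^2/\|w\|^2,\qquad\beta=\|(\partial_{\kappa'}w)^\perp\|^2/\|w\|^2 .
$$
Put $E=\partial_\kappa\D=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that $\partial_{\kappa'}\D=E^*$. At a regular point, take a holomorphic frame $\varphi_1,\dots,\varphi_r$ of the kernel that is orthonormal at this point. Differentiating $\D\varphi_i=0$, we find
\begin{equation}\label{ab}
\alpha=\sum_{i=1}^r\|\D^{-1}E\varphi_i\|^2,\qquad\beta=\sum_{i=1}^r\|\D^{-1}E^*\varphi_i\|^2 ,
\end{equation}
where $\D^{-1}$ acts from the range of $\D$ to the orthogonal complement of its kernel.

Let $e^1,e^2$ be the dual basis, $e^i\cdot e_j=2\pi\delta_{ij}$. Put
$$
\ell_1=e^1/q,\qquad\ell_2=e^2,\qquad\ell_3=be^2,
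$$
$$
Y_1=e^{-i\ell_1\cdot x},\qquad Y_2=e^{-i\ell_2\cdot x},\qquad Y_3=e^{-i\ell_3\cdot x}\,\mathcal T_{e_1}.
$$
The operators $Y_j$ are unitary in $\mathcal H$, and
\begin{equation}\label{sym}
\D(k+\ell_j)=Y_j\D(k)Y_j^{-1},\qquad Y_2Y_1=Y_1Y_2,\qquad Y_3Y_1=e^{2\pi i/q}Y_1Y_3 .
\end{equation}
Thus $\alpha$, $\beta$, and the singular values of $\D(k)$ are periodic in $\xi$. We denote the mean value in $\xi$ by $\langle\,\cdot\,\rangle$; it is a function of $\eta$.

The next lemma is the Diophantine equation for the Hall conductance \cite{TKNN,DAZ}. We prove it in order to fix the signs.

\begin{lemma}\label{L51}
There is an integer $n$ such that $\langle\alpha-\beta\rangle=qn/(4\pi)$ for a.e.\ $\eta$, and $r/q-nb\in\Z$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is periodic, so $\im\Sigma$ is discrete in $\R^2$. Fix $\eta\notin\im\Sigma$ and choose a smooth unit section $w(\xi)$ of our line over the plane $\im k=\eta$. Let $\mathcal A=\im(w,dw)$. On holomorphic functions, $\partial_{\xi_1}=\partial_\kappa+\partial_{\kappa'}$ and $\partial_{\xi_2}=i(\partial_\kappa-\partial_{\kappa'})$. Hence
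$$
d\mathcal A=2\im\bigl((\partial_{\xi_1}w)^\perp,(\partial_{\xi_2}w)^\perp\bigr)\,d\xi_1\wedge d\xi_2=2(\alpha-\beta)\,d\xi_1\wedge d\xi_2 .
$$

By \eqref{sym}, $w(\xi+\ell_j)=e^{i\theta_j(\xi)}Y_jw(\xi)$ with smooth real functions $\theta_j$, where $Y_j$ acts on the exterior power. Then $\mathcal A(\xi+\ell_j)=\mathcal A(\xi)+d\theta_j$. For $j=2,3$, the integral of $d\mathcal A$ over the parallelogram spanned by $\ell_1$ and $\ell_j$ equals
$$
I_j=\theta_1(\ell_j)-\theta_1(0)-\theta_j(\ell_1)+\theta_j(0).
$$
Computing $w(\ell_1+\ell_j)$ in two ways, we get $e^{iI_j}Y_1Y_jw(0)=Y_jY_1w(0)$. By \eqref{sym}, this means that
$$
I_2=2\pi n,\quad n\in\Z,\qquad I_3\in2\pi r/q+2\pi\Z .
$$
Both parallelograms are period cells of $\alpha-\beta$, and their areas are $4\pi^2/q$ and $4\pi^2b/q$. So $\langle\alpha-\beta\rangle=qn/(4\pi)$ and $I_3=bI_2$. The integer $n$ depends continuously on $\eta$ in the connected set $\R^2\setminus\im\Sigma$, and hence is constant.
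\end{proof}

\begin{lemma}\label{L52}
There is $c_2>0$ such that $\alpha(k)\ge c_2$ at all regular points with sufficiently large $|\eta|$.
\end{lemma}

\begin{proof}
For all $z\in\C$ and all $f$ in the domain of $a$,
\begin{equation}\label{AC}
\|(a^*+\overline z)f\|^2=\|(a+z)f\|^2+2b\,(f,\mathcal Bf),\qquad\|(a^*+\overline z)f\|\ge c\|f\| .
\end{equation}
The identity is the commutation relation. If $A^{\rm per}=0$, it implies the inequality, because $b>0$. In general we remove $A^{\rm per}$ by a similarity transformation, as in \cite{AC} and \cite[Theorem 3.1]{D06}. Let $a_0$ be the operator $a$ for $A^{\rm per}=0$. Choose $z_0\in\C$ and a smooth periodic function $\psi$ with
$$
i(\partial_1+i\partial_2)\psi=-b(A_1^{\rm per}+iA_2^{\rm per})-z_0 .
$$
Then $a=e^\psi(a_0+z_0)e^{-\psi}$, and the inequality follows because $\psi$ is bounded.

Let $\varphi_1=(u,v)$ be the first vector in \eqref{ab}. Thus
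$$
(a+\kappa)u=v,\qquad(a^*+\kappa')v=-Uu,\qquad\|u\|^2+\|v\|^2=1 .
$$
By \eqref{AC}, $\|v\|\le C\|u\|$, so $\|u\|\ge c$. Write $u=u_0+u_1$, where $(a+\kappa)u_0=0$ and $u_1=(a^*+\overline\kappa)f$; these summands are orthogonal. Again by \eqref{AC},
$$
\|f\|+\|(a+\kappa)f\|\le C\|u_1\|,\qquad\|(a^*+\overline\kappa)u_0\|\le C\|u_0\| .
$$
We have $\|u_1\|^2=(u_1,u)=(f,v)$ and
$$
((a+\kappa)f,v)=(\overline\kappa-\kappa')(f,v)-(f,Uu).
$$
Hence $|\eta|\,\|u_1\|\le C$, and $\|u_0\|\ge c$ for large $|\eta|$.

Now let $(u',v')=\D^{-1}E\varphi_1$. The second row of this equation reads $(a+\kappa)u'-v'=u$. Taking the scalar product with $u_0$, we obtain
$$
\|u_0\|^2=((a^*+\overline\kappa)u_0,u')-(u_0,v')\le C\|u_0\|\,\bigl(\|u'\|+\|v'\|\bigr).
$$
Therefore $\|(u',v')\|\ge c$, and the claim follows from \eqref{ab}.
\end{proof}

We also need an upper bound, which is established in \S\,6.

\begin{theorem}\label{T51}
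We have $\operatorname*{ess\,lim\,inf}\limits_{|\eta|\to\infty}\ \langle\alpha+\beta\rangle\le q/(4\pi)$.
\end{theorem}

By Lemmas \ref{L51} and \ref{L52}, for a.e.\ large $\eta$,
$$
\langle\alpha+\beta\rangle\ge\frac{qn}{4\pi},\qquad
\langle\alpha+\beta\rangle=2\langle\alpha\rangle-\frac{qn}{4\pi}\ge2c_2-\frac{qn}{4\pi}.
$$
In view of Theorem \ref{T51}, the first inequality gives $n\le1$, and the second gives $n>-1$. Thus $n=0$ or $n=1$. Since $\delta(b)-nb\in\Z$, Theorem \ref{T13} is proved. \hfill$\square$

\section{Proof of Theorem \ref{T51}}

We use the heat kernel computation that underlies Quillen's curvature formula \cite{Qu}. Let $\sigma_1\le\sigma_2\le\dots$ be the singular values of $\D=\D(k)$; the first $r$ of them are zero. Since the index is zero, there are orthonormal bases $\{\varphi_i\}$ and $\{\psi_i\}$ with $\D\varphi_i=\sigma_i\psi_i$. For $t>0$ put
$$
\Theta(t,k)=\tr e^{-t\D^*\D}=\sum_ie^{-t\sigma_i^2},\qquad
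m_{ij}=|(\psi_j,E\varphi_i)|^2+|(\psi_j,E^*\varphi_i)|^2,
$$
$$
J(t,k)=\sum_{i,j}m_{ij}\int_0^te^{-t'\sigma_i^2-(t-t')\sigma_j^2}\,dt' .
$$

\begin{lemma}\label{L61}
{\rm(a)} $(\Delta_\xi+\Delta_\eta)\Theta=-8t\,\partial_tJ$.

{\rm(b)} $0\le J\le t\Theta$, and $t\Theta(t,k)\to q/(2\pi)$ as $t\to0$, uniformly in $k\in\C^2$.

{\rm(c)} If $k$ is regular, then $\liminf\limits_{t\to\infty}J(t,k)\ge(\alpha+\beta)(k)+(\alpha+\beta)(\overline k)$.
\end{lemma}

\begin{proof}
(a) The form of $\D^*\D$ has a fixed domain and is a polynomial in $k$ and $\overline k$, so $\Theta$ is smooth and Duhamel's formula applies. It gives $\partial_\kappa\Theta=-t\tr\,(\D^*Ee^{-t\D^*\D})$ and
$$
\partial_{\overline\kappa}\partial_\kappa\Theta=-t\tr\,(E^*Ee^{-t\D^*\D})+t\int_0^t\tr\,\bigl(\D^*Ee^{-t'\D^*\D}E^*\D e^{-(t-t')\D^*\D}\bigr)\,dt' .
$$
In the chosen bases, the right-hand side is
$$
-t\,\partial_t\sum_{i,j}|(\psi_j,E\varphi_i)|^2\int_0^te^{-t'\sigma_i^2-(t-t')\sigma_j^2}\,dt' .
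$$
For $\kappa'$ the same formula holds with $E^*$ in place of $E$. It remains to add the two formulas and to note that
$$
8(\partial_\kappa\partial_{\overline\kappa}+\partial_{\kappa'}\partial_{\overline{\kappa'}})=\Delta_\xi+\Delta_\eta .
$$

(b) Since $E^*E+EE^*=I$, every row and every column of $(m_{ij})$ has sum $1$. By convexity, the integral in the definition of $J$ is at most $\frac t2(e^{-t\sigma_i^2}+e^{-t\sigma_j^2})$. Hence $J\le t\Theta$.

Let $\D_0(k)$ be the off-diagonal part of $\D(k)$. Its singular values are those of $a+\kappa$ together with those of $a^*+\kappa'$. Conjugation by $Y_1$ and $Y_2$ shows that they are doubly periodic in $\kappa$ and in $\kappa'$ \emph{separately}. So they coincide with the singular values of $\D_0$ at a point of a fixed bounded set. The difference $\D(k)-\D_0(k)$ is bounded and independent of $k$. Consequently, $|\sigma_i(k)-\sigma_i^0|\le C$ for all $i$ and $k$, where the $\sigma_i^0$ are the singular values of $\D_0(0)$.

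The numbers $(\sigma_i^0)^2$ are the eigenvalues of the two operators $\Pi^2\pm b\mathcal B$ on a torus of area $q$. By Weyl's law, the number of indices with $\sigma_i(k)\le\sigma$ is therefore asymptotic to $q\sigma^2/(2\pi)$ as $\sigma\to\infty$, uniformly in $k$. This proves (b).

(c) All the terms of $J$ are nonnegative. Those with $i\le r<j$ tend to $m_{ij}/\sigma_j^2$, and by \eqref{ab} these limits add up to $(\alpha+\beta)(k)$. Those with $j\le r<i$ tend to $m_{ij}/\sigma_i^2$. The point $\overline k$ is regular, and $\psi_1,\dots,\psi_r$ is an orthonormal basis of $\ker\D(\overline k)$. So the latter limits add up to $(\alpha+\beta)(\overline k)$.
\end{proof}

Fix $t_0>0$. For $t_1>t_0$ put
$$
\Xi(\eta)=\int_{t_0}^{t_1}\langle\Theta(t,\cdot)-r\rangle\,\frac{dt}t\ \ge0 .
$$
By Lemma \ref{L61}(a),
\begin{equation}\label{Xi}
\Delta\Xi=8\langle J(t_0,\cdot)\rangle-8\langle J(t_1,\cdot)\rangle .
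\end{equation}

We need a bound for $\Xi$ on one circle that does not depend on $t_1$. For $t\ge t_0$ we have $\Theta(t,k)-r\le e^{-(t-t_0)\sigma_{r+1}^2}\Theta(t_0,k)$, whence
$$
\Xi\le C(t_0)\,\bigl\langle1+\log_+(1/\sigma_{r+1})\bigr\rangle .
$$
Choose an operator $Y$ of rank $r$ such that $\D(k)+Y$ is invertible at some regular point. Then $\sigma_{r+1}(k)$ is not less than the smallest singular value of $\D(k)+Y$. By the analytic Fredholm theorem, near any point the latter is at least $c|d(k)|$ for some holomorphic function $d\not\equiv0$. Thus $\log_+(1/\sigma_{r+1})$ is locally integrable in $\C^2$. It follows that for some $\varrho\in(1,2)$ the mean of $\Xi$ over the circle $|\eta|=\varrho$ is bounded independently of $t_1$.

For $T>2$ let
$$
g_T(\eta)=\log_+\frac T{\max(\varrho,|\eta|)} .
$$
By Green's formula, $(2\pi)^{-1}\int g_T\,\Delta\Xi\,d\eta$ equals the mean of $\Xi$ over $|\eta|=T$ minus its mean over $|\eta|=\varrho$. Since $\Xi\ge0$, this integral is bounded below independently of $T$ and $t_1$. From \eqref{Xi} and Lemma \ref{L61}(b) we get
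$$
\int g_T\,\langle J(t_1,\cdot)\rangle\,d\eta\le\sup_k\,t_0\Theta(t_0,k)\int g_T\,d\eta+C(t_0).
$$
Let $t_1\to\infty$. By Fatou's lemma, Lemma \ref{L61}(c), and the evenness of $g_T$,
$$
2\int g_T\,\langle\alpha+\beta\rangle\,d\eta\le\sup_k\,t_0\Theta(t_0,k)\int g_T\,d\eta+C(t_0).
$$
The integral of $g_T$ over the plane grows like $T^2$, while its integral over a fixed disk is $O(\log T)$. Letting $T\to\infty$, we conclude that
$$
2\operatorname*{ess\,lim\,inf}_{|\eta|\to\infty}\ \langle\alpha+\beta\rangle\le\sup_k\,t_0\Theta(t_0,k).
$$
As $t_0\to0$, the right-hand side tends to $q/(2\pi)$ by Lemma \ref{L61}(b). Theorem \ref{T51} is proved. \hfill$\square$

\end{document}
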